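\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\prob}[1]{\textsc{#1}}

\begin{document}

\title{A Short Proof of the Tight Lower Bound for Bandwidth on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \prob{Bandwidth} problem asks whether the $n$ vertices of a graph can be
placed at distinct integers so that no edge is longer than $b$. Dregi and
Lokshtanov [ICALP 2014] proved that, under the Exponential Time Hypothesis, this
cannot be decided in time $f(b)n^{o(b)}$, even on trees of pathwidth at most two.

We give a short proof of their theorem. Our reduction from \prob{Clique}
produces a subdivided star with pendant leaves. Its analysis rests on one
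inequality, which counts the vertices to the left of a given point of the layout.
\end{abstract}

\section{Introduction}

A layout of a graph places its vertices at distinct consecutive integers, and its
bandwidth is the largest distance between the two ends of an edge. An instance of
\prob{Bandwidth} consists of an $n$-vertex graph and an integer $b$, and the
question is whether some layout has bandwidth at most $b$. Saxe~\cite{Saxe}
solved the problem in time $2^{O(b)}n^{b+1}$. Dregi and Lokshtanov~\cite{DL}
showed that an exponent linear in $b$ is probably unavoidable, already on very
simple trees.

\begin{theorem}[Dregi and Lokshtanov]\label{thm:main}
Unless the Exponential Time Hypothesis fails, \prob{Bandwidth} on trees of
pathwidth at most $2$ cannot be solved in time $f(b)n^{o(b)}$.
\end{theorem}

Their reduction uses four kinds of gadgets (walls, gates, holes and knots), a
main path divided into nine sectors, and two filler paths. Its analysis takes
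more than a dozen lemmata. Much of the effort goes into showing that certain
paths, the threads, advance in exact lockstep with the main path.

We prove Theorem~\ref{thm:main} by a simpler reduction. We keep the walls, the
main path, and the idea of encoding a choice by the shift of a thread. The
difference is that our tests are \emph{monotone}: a choice of shifts that fails a
test still fails when the shifts are increased. As the shift of a thread can only
grow along the layout, lockstep never has to be proved. There are no gates,
holes, knots or fillers, and between the walls the main path repeats one block.
The only result we use without proof is the standard lower bound for
\prob{Clique}.

\smallskip
\noindent
{\bf Related Work.}
Monien~\cite{Monien} proved \prob{Bandwidth} NP-complete on caterpillars of hair
length three. On the same class, the problem parameterized by $b$ is hard for
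every W$[t]$, by Bodlaender~\cite{Bod}, and XNLP-complete, by Bodlaender,
Groenland, Nederlof and Swennenhuis~\cite{BGNS}. Both proofs pass through an
emulation problem for weighted paths. These statements do not by themselves give
Theorem~\ref{thm:main}, which needs a linear bound on the parameter. Counters that
can only increase are a tool of~\cite{BGNS}, and Bodlaender and Mallem~\cite{BM}
recently applied them to \prob{Directed Bandwidth}. Our shifts behave like such
counters.

The monotone encoding of \prob{Clique} in Lemma~\ref{lem:vectors} comes from
computational geometry. It is essentially the construction of Giannopoulos,
Knauer, Wahlstr\"om and Werner~\cite{GKWW} for empty box problems; see also
Gorbachev and K\"unnemann~\cite{GK}. The second result of~\cite{DL}, a
parameterized approximation algorithm for trees, is not treated here. Chudnovsky,
Lokshtanov and Nevo~\cite{CLN} have since found such an algorithm for all graphs.

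\section{Preliminaries}

Graphs are finite, simple and undirected. We write $[m]=\{1,\dots,m\}$. Vectors
are compared coordinatewise, and the \emph{weight} of a vector is the sum of its
coordinates.

\subsubsection*{Decompositions}
A \emph{path decomposition} is a sequence of vertex sets, called bags, such that
each edge lies in some bag and each vertex lies in a non-empty consecutive run of
bags. A graph has \emph{pathwidth} at most $p$ if it has such a sequence with bags
of size at most $p+1$. A path with pendant leaves has pathwidth at most $1$, as
one sees by listing its edges in order along the path.

\subsubsection*{Orderings and Bandwidth}
A \emph{layout} is a bijection $\alpha$ from the vertex set to an interval of
integers, whose elements are \emph{positions}. The choice of interval is
immaterial. It is a \emph{$b$-layout} if $|\alpha(u)-\alpha(v)|\le b$ for every
edge $uv$. We say that $u$ is \emph{left of} $v$ if $\alpha(u)<\alpha(v)$.

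\subsubsection*{Problems}
An instance $(G,k)$ of \prob{Clique} asks whether $G$ has $k$ pairwise adjacent
vertices. The Exponential Time Hypothesis~\cite{IPZ} asserts that for some $c>0$,
\prob{3-SAT} on $N$ variables has no $O(2^{cN})$ time algorithm.

\begin{proposition}[Chen, Huang, Kanj and Xia~\cite{CHKX}]\label{prop:clique}
Unless the Exponential Time Hypothesis fails, \prob{Clique} cannot be solved in
time $f(k)|V(G)|^{o(k)}$.
\end{proposition}

\section{The Lower Bound}

Fix an instance $(G,k)$ of \prob{Clique} with $2\le k\le |V(G)|$. After adding an
isolated vertex if necessary, we may assume that $V(G)=\{0,1,\dots,2r\}$ for some
$r\geq 1$. Throughout the section,
\[
  d=2k,\qquad b=2d+1,\qquad h=2d(r+2).
\]
We will build a tree $T$ that has a $b$-layout exactly when $G$ has a $k$-clique.

\subsection{An Informal View of the Reduction}

We first restate \prob{Clique} as the search for a non-negative integer vector
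$a$ of weight at least $dr$ that dominates none of some given vectors
$u^1,\dots,u^m$.

The tree has a main path, all of whose edges are forced to have length $b$. From
a vertex near one end of it hang $d$ long threads. The leaves of the main path
leave just enough room for the threads to run alongside it, plus $d$ spare
positions in each block. Since a layout has no gaps, the spare positions of the
first $r$ blocks must be filled by $dr$ additional thread vertices. If thread $i$
supplies $a_i$ of them, then the rest of it is pulled $a_i$ steps to the left.

Each of the next $m$ blocks tests one vector $u^j$. For this test thread $i$
carries a leaf, its mark, which is pulled into the first half of the block if
$a_i\ge u^j_i$. That half has room for only $d-1$ marks, so $a\ge u^j$ is
impossible. Finally, another $r$ blocks take up what remains of the threads.

\subsection{Tools}

Write vectors of length $d$ as $(x_1,y_1,\dots,x_k,y_k)$. Let $u^1,\dots,u^m$ be
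the following vectors, in which all coordinates not mentioned are zero:
\begin{itemize}
\item for $p\in[k]$ and $0\le v\le 2r+1$, the vector with
  $(x_p,y_p)=(v,\,2r+1-v)$;
\item for $p<q$ in $[k]$ and vertices $v,w$ of $G$ that are equal or
  non-adjacent, the vector with $(x_p,y_p,x_q,y_q)=(v,\,2r-v,\,w,\,2r-w)$.
\end{itemize}
Thus $m=O(k^2r^2)$, and all coordinates are at most $2r+1<h$. Call a vector
$a\in\mathbb{Z}_{\ge0}^d$ \emph{free} if there is no $j$ with $a\ge u^j$.

\begin{lemma}\label{lem:vectors}
\begin{enumerate}[(I)]
\item If $G$ has a $k$-clique, then $\{0,\dots,2r\}^d$ contains a free vector of
  weight $dr$.
\item If there is a free vector of weight at least $dr$, then $G$ has a
  $k$-clique.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $a=(x_1,y_1,\dots,x_k,y_k)\in\mathbb{Z}_{\ge0}^d$ dominates no vector of
the first kind if and only if $x_p+y_p\le 2r$ for all $p$. Given this, its weight
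is at least $dr=2rk$ if and only if $y_p=2r-x_p$ for all $p$. Such an $a$
dominates the vector of the second kind for $p,q,v,w$ if and only if $x_p=v$ and
$x_q=w$. Hence the free vectors of weight at least $dr$ are exactly the vectors
$(x_1,2r-x_1,\dots,x_k,2r-x_k)$ for which $\{x_1,\dots,x_k\}$ is a $k$-clique.
\end{proof}

\subsection{Gadgets}

\subsubsection*{Walls}
As in~\cite{DL}, walls fix the ends of the layout. For us a \emph{wall} is a
vertex of degree $2b$ with $2b-1$ leaves among its neighbours.

\begin{lemma}\label{lem:wall}
In a $b$-layout of a tree, every wall is at distance exactly $b$ from the first
or the last position.
\end{lemma}

\begin{proof}
The neighbours of the wall fill the $b$ positions on each side of it, and on one
side they are all leaves. No edge can jump over these $b$ leaves, and they have
no neighbour but the wall. As the tree is connected, there is no vertex beyond
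them.
\end{proof}

\subsubsection*{Blocks}
To make a \emph{block}, take a path $(v_0,\dots,v_{2h})$, attach $d$ leaves to
each inner vertex, and then move one leaf from $v_h$ to $v_{h-1}$. The numbers of
leaves along the path are therefore
\[
  0,\ d,\ \dots,\ d,\ d+1,\ d-1,\ d,\ \dots,\ d,\ 0 .
\]
We call $v_0$ and $v_{2h}$ the \emph{ends} of the block and $v_h$ its
\emph{middle}.

\subsection{The Reduction}

\subsubsection*{The Main Path}
Let $L=2h(m+2r)$. The \emph{main path} is $(s_{-1},s_0,\dots,s_L,s_{L+1})$. Turn
$s_{-1}$ and $s_{L+1}$ into walls by attaching $2b-1$ leaves to each. On
$(s_0,\dots,s_L)$ put $m+2r$ blocks, consecutive blocks sharing an end. For
$j\in[m]$ let
\[
  t_j=2h(r+j)-h,
\]
so that $s_{t_j}$ is the middle of block number $r+j$.

\subsubsection*{The Threads and Their Marks}
Root the tree at $s_0$, so that the \emph{depth} of a vertex is its distance from
$s_0$. Hang $d$ paths from $s_0$, the \emph{threads}, each with $L+2r$ new
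vertices. For $i\in[d]$ and $j\in[m]$, attach to thread $i$ a leaf of depth
$t_j+u^j_i$, called its $j$th \emph{mark}. This completes $T$. Let $X_i$ consist
of the vertices of thread $i$ (not including $s_0$) and its marks, and let
$X=X_1\cup\dots\cup X_d$.

\subsubsection*{The Positions}
We have $|X|=dL+d(m+2r)$, and the blocks have $dL-d(m+2r)$ leaves in total. Hence
\[
  |V(T)|=(L+3)+2(2b-1)+2dL=b(L+4)+1,
\]
and we take the positions to be $-2b,\dots,b(L+2)$. For $t\in[L]$, \emph{row} $t$
consists of the $2d$ positions strictly between $b(t-1)$ and $bt$, and its
\emph{column} $c$ is the position $b(t-1)+c$. We say that row $t$ belongs to
block $\lceil t/(2h)\rceil$.

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If $G$ has a $k$-clique, then $T$ has a $b$-layout.
\end{lemma}

\begin{proof}
Put each $s_t$ at position $bt$. Put the leaves of the two walls at the remaining
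positions below $0$ and above $bL$, respectively. It remains to fill the rows
with $X$ and the leaves of the blocks.

\smallskip\noindent\emph{Assigning $X$ to rows.}
Let $a$ be the vector from Lemma~\ref{lem:vectors}(I). Call the first $r$ and the
last $r$ blocks \emph{outer}. Both $a$ and $(2r,\dots,2r)-a$ are non-negative and
have weight $dr$. So we can choose integer vectors
\[
  0=\lambda(0)\le\lambda(1)\le\dots\le\lambda(L)=(2r,\dots,2r)
\]
such that $\lambda(t)=a$ for $2hr\le t\le 2h(r+m)$, and such that
$\lambda(t)-\lambda(t-1)$ has weight $d$ if $t$ is the last row of an outer block
and is zero otherwise. Assign to row $t$ the vertices of $X_i$ with depth in the
interval
\[
  \bigl(\,t-1+\lambda_i(t-1),\ t+\lambda_i(t)\,\bigr].
\]
Among them, call the thread vertex of depth $t+\lambda_i(t)$ \emph{regular} and
all others \emph{extra}.

Every block receives exactly $d$ extra vertices, at least one of them in its last
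$h$ rows. Indeed, an outer block receives $d$ extra thread vertices, all in its
last row. Block $r+j$, for $j\in[m]$, receives the $j$th mark of every thread,
since that of thread $i$ goes to row $t_j+u_i^j-a_i$ and $|u_i^j-a_i|<h$. As $a$
is free, $u^j_i>a_i$ for some $i$.

\smallskip\noindent\emph{Positioning $X$.}
In every row put the regular vertex of $X_i$ in column $d+i$, and put the extra
vertices in distinct columns among $1,\dots,d$. The children of $s_0$ in $X$ lie
in row $1$. For any other $v\in X_i$, the parent of $v$ is either in the same row
as $v$ or is the regular vertex of $X_i$ in the previous row. Since the column of
$v$ is at most $d+i$, all these edges have length at most $b$.

\smallskip\noindent\emph{Positioning the leaves of a block.}
Consider a block $(v_0,\dots,v_{2h})$ and renumber its rows $1,\dots,2h$, so that
row $t$ lies between $v_{t-1}$ and $v_t$. Let $e_t$ be the number of extra
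vertices in its first $t$ rows. Then $e_0=0$, $e_h<d$ and $e_{2h}=d$. Before the
one leaf is moved, each inner vertex $v_t$ has $d$ leaves. Send $d-e_t$ of them to
row $t$ and $e_t$ of them to row $t+1$. Every row $t$, including the first and
the last, then receives $d-(e_t-e_{t-1})$ leaves, which is its number of vacant
positions. Since $e_h<d$, some leaf of $v_h$ lies in row $h$. It is within
distance $b$ of $v_{h-1}$, and we let it be the moved leaf.
\end{proof}

For the converse, the next lemma contains all that we need to know about the main
path.

\begin{lemma}\label{lem:count}
Every $b$-layout of $T$, reversed if necessary, has each $s_t$ at position $bt$.
For $t\in[L]$, the set $Y_t$ of vertices of $X$ left of $s_t$ then satisfies
\[
  |Y_t|\le dt+d\lceil t/(2h)\rceil .
\]
Equality holds if $s_t$ is an end of a block, and the inequality is strict if
$s_t$ is a middle.
\end{lemma}

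\begin{proof}
By Lemma~\ref{lem:wall} we may assume that $s_{-1}$ is at $-b$ and $s_{L+1}$ is
at $b(L+1)$. Each of the $L+2$ edges between them must then advance by exactly
$b$, so $s_t$ is at $bt$.

The negative positions are filled by $s_{-1}$ and its leaves. So the $2dt$
positions of the first $t$ rows hold precisely $Y_t$, all leaves attached to
$s_0,\dots,s_{t-1}$, and some subset of the leaves attached to $s_t$. Among
$s_0,\dots,s_{t-1}$ there are $\lceil t/(2h)\rceil$ ends of blocks. These $t$
vertices therefore carry $dt-d\lceil t/(2h)\rceil$ leaves, plus one more if $s_t$
is a middle. The three claims follow, since an end carries no leaves.
\end{proof}

\begin{lemma}\label{lem:sound}
If $T$ has a $b$-layout, then $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
Take a layout as in Lemma~\ref{lem:count}. Since $s_t$ is at $bt$ and edges have
length at most $b$,
\begin{enumerate}[(a)]
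\item every vertex of $X$ of depth at most $t$ lies in $Y_t$, and
\item every vertex of $X$ within distance $\ell$ in $T$ of a vertex of $Y_t$ lies
  in $Y_{t+\ell}$.
\end{enumerate}
Let $z=2hr$. Let $w_i$ be a deepest vertex of $X_i\cap Y_z$, and write its depth
as $z+a_i$. By~(a), $w_i$ exists and $a_i\ge0$. By Lemma~\ref{lem:vectors}(II) it
suffices to show that $a=(a_1,\dots,a_d)$ has weight at least $dr$ and is free.

\smallskip\noindent\emph{Each $a_i$ is less than $h$.}
Suppose that $a_i\ge h$, and let $t=z+h/2$. Then $w_i$ and its $h/2-1$ nearest
ancestors have depth greater than $t$, and they lie in $Y_t$ by~(b). By~(a), so
do the $dt$ thread vertices of depth at most $t$. Thus
$|Y_t|\ge dt+h/2>dt+d(r+1)$, contrary to Lemma~\ref{lem:count}.

\smallskip\noindent\emph{The weight of $a$ is at least $dr$.}
Every mark has depth at least $t_1=z+h$. So $X_i\cap Y_z$ consists of thread
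vertices only, and has at most $z+a_i$ elements. Since $s_z$ is an end of a
block, Lemma~\ref{lem:count} gives $dz+dr=|Y_z|\le dz+\sum_i a_i$.

\smallskip\noindent\emph{The vector $a$ is free.}
Suppose that $a\ge u^j$, and let $t=t_j$. Note that $z+a_i<t$ and $t+a_i\le L$. A
vertex of $X_i$ with depth in $(t,t+a_i]$ is a descendant of the thread vertex
$w_i$, at distance at most $t-z$ from it. So by (a) and~(b), $Y_t$ contains every
vertex of $X_i$ of depth at most $t+a_i$. These include $t+a_i$ thread vertices,
the first $j-1$ marks, and, as $u_i^j\le a_i$, also the $j$th mark. Summing over
$i$ gives
\[
  |Y_t|\ge dt+dr+dj=dt+d\lceil t/(2h)\rceil .
\]
As $s_t$ is a middle, this contradicts Lemma~\ref{lem:count}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each component of $T-s_0$ is a path with pendant leaves. Concatenating their path
decompositions and adding $s_0$ to every bag shows that $T$ has pathwidth at
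most~$2$. The tree has $n=O(k^4r^3)=|V(G)|^{O(1)}$ vertices and is built in
polynomial time. By Lemmata~\ref{lem:complete} and~\ref{lem:sound}, it has
bandwidth at most $b=4k+1$ if and only if $G$ has a $k$-clique. An $f(b)n^{o(b)}$
time algorithm for \prob{Bandwidth} on such trees would therefore solve
\prob{Clique} in time $f(4k+1)|V(G)|^{o(k)}$. The theorem follows from
Proposition~\ref{prop:clique}.
\end{proof}

The same reduction recovers the W[1]-hardness result of~\cite{DL}, because
\prob{Clique} is W[1]-hard.

\section{Concluding Remarks}

With monotone tests, Theorem~\ref{thm:main} comes down to counting the vertices
left of each vertex of the main path. The hard instances are also more restricted
than the theorem requires: deleting their leaves gives a subdivided star, and
deleting the single vertex $s_0$ gives a forest of pathwidth one. We end with two
questions that our reduction does not answer.

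\begin{itemize}
\item Is there an equally short proof of the $f(b)n^{o(b)}$ lower bound for
  caterpillars of hair length three?
\item Does the Strong Exponential Time Hypothesis exclude running time
  $f(b)n^{(1-\varepsilon)b}$ on trees, for every $\varepsilon>0$?
\end{itemize}

\end{document}
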